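\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{{\rm div\,}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Gaussian bounds and Type I singularities]{Gaussian bounds for Navier--Stokes vector fields and Type I singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

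\begin{abstract}
We determine when the De Giorgi--Nash--Aronson theory is valid for a parabolic equation whose drift solves the three-dimensional Navier--Stokes system. The upper Gaussian bound, the lower Gaussian bound, the Harnack inequality and Nash's H\"older estimate are each equivalent to the Type I bound on the solution. So is the uniform $\frac12$-H\"older continuity of the trajectories of fluid particles. For general time-inhomogeneous drifts, in contrast, Gaussian bounds imply no norm bound at all.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the converse of the regularity theory for the equation
\begin{equation}\label{eq1}
(\partial_t-\nabla\cdot a\cdot\nabla+b\cdot\nabla)u=0,\qquad \dv b=0,
\end{equation}
in $\R\times\R^d$, $d\ge3$. The matrix $a=a(t,x)$ is measurable and symmetric, and
\begin{equation}\tag{$H_{\sigma,\xi}$}
\sigma I\le a\le\xi I\quad\text{a.e.},\qquad 0<\sigma\le\xi<\infty .
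\end{equation}

When $b=0$, solutions are H\"older continuous \cite{N} and obey the Harnack inequality \cite{Mo}, and the heat kernel lies between two Gaussians \cite{Ar}. These facts have been extended to ever larger classes of singular vector fields by Osada \cite{O}, Sem\"enov \cite{S}, Friedlander-Vicol \cite{FV}, Seregin-Silvestre-\v Sver\'ak-Zlato\v s \cite{SSSZ}, Qian-Xi \cite{QX} and Kinzebulatov-Sem\"enov \cite{KS}. For recent work on short time asymptotics, see \cite{FZ}. Two of these classes will appear below.

\begin{definition}
We write $b\in L^\infty\BMO^{-1}$ if $b=\nabla B$, that is, $b_k=\sum_i\nabla_iB_{ik}$, for a skew-symmetric matrix $B$ with entries in $L^\infty_t\BMO_x$. Following \cite{KS}, we write $b\in\mathbf M_\delta$ if for a.e.\,$t$
$$
\Big|\int b(t)\psi^2dx\Big|\le\delta\|\nabla\psi\|_2\|\psi\|_2+g(t)\|\psi\|_2^2,\qquad\psi\in C_c^\infty,
$$
where $g\ge0$ satisfies $\int_s^tg\le c_g\sqrt{t-s}$.
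\end{definition}

Kinzebulatov and Sem\"enov ask how little can be assumed about $b$ without losing the upper or the lower Gaussian bound. The works just listed give sufficient conditions. Their main motivation comes from hydrodynamics, where $b$ solves
\begin{equation}\label{NS}
\partial_tb-\Delta b+b\cdot\nabla b+\nabla\pi=0,\qquad\dv b=0,\qquad d=3.
\end{equation}
When applied to \eqref{NS}, scaling-invariant conditions of this kind cover only singularities of \emph{Type I}, those at which the local Reynolds number stays bounded. It is natural to hope that the extra structure of \eqref{NS} allows one to go further.

We prove that it does not. For solutions of \eqref{NS} the known sufficient conditions are necessary (Theorems \ref{thmG} and \ref{thmL}). Any one of the four classical estimates, for a single matrix $a$, forces the Type I bound, and then all four hold for every $a$. The same argument gives a description of Type I which does not mention \eqref{eq1}: \emph{a solution is of Type I exactly when its fluid particles move at most $K\sqrt{t-s}$ between times $s$ and $t$}.

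Some equation for $b$ is needed here. Theorem \ref{thmD} shows that time-inhomogeneous vector fields with uniform Gaussian bounds are weakly dense among all smooth compactly supported divergence-free fields.

\medskip

The closest earlier results deduce the Type I bound from a bound on some norm of $b$. Seregin \cite{Se1} showed that the scaled energy, the scaled dissipation and the scaled $L^3$ norm control one another. Seregin-Zhou \cite{SZ} reached the same conclusion from $b\in L^\infty\dot B^{-1}_{\infty,\infty}$. See Albritton-Barker \cite{AB} for a comparison of the notions of Type I. In view of Theorem \ref{thmD}, the linear estimates by themselves supply no such norm.

What they do supply is a nonlinear condition, valid for every divergence-free field: the mean of $b$ over a parabolic cylinder is controlled by its oscillation there (Proposition \ref{nec}). For solutions of \eqref{NS} this yields a pointwise inequality in the spirit of Hedberg \cite{H}, which makes the cubic term of the local energy inequality sublinear. We then iterate over scales as in \cite{Se1,SZ}. The estimate of the trajectories rests on a local form of the $L^1_tL^\infty_x$ bound of Foias-Guillop\'e-Temam \cite{FGT}; the idea of deriving such bounds from $\varepsilon$-regularity is taken from Vasseur \cite{V}.

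We do not decide whether singularities of either type exist, and we do not characterize all time-inhomogeneous drifts with Gaussian bounds.

\subsection{Notations and auxiliary results}
For $z=(t,x)$ put $Q_r(z):=]t-r^2,t[\times B_r(x)$, $Q_r:=Q_r(0)$, $B_r:=B_r(0)$. The mean of $f$ over a set $S$ is $(f)_S$, and
$$k_c(t,x):=(4\pi ct)^{-\frac d2}e^{-\frac{|x|^2}{4ct}}.$$
Unless stated otherwise, $c$ is a constant depending only on $d$, and $c_M$ may also depend on $M$.

Let $b\in L^2$ be divergence-free in a cylinder. By a \emph{solution} of \eqref{eq1} we mean a bounded distributional solution with $\nabla u\in L^2$. Then $\partial_tu=\dv(a\nabla u-bu)\in L^2W^{-1,2}$. Hence $u$ is continuous in time with values in $L^2_{\rm loc}$, and $u\zeta^2$ is an admissible test function if $\zeta$ is Lipschitz and compactly supported in $x$. Since $\int b\cdot\nabla(u^2\zeta^2)dx=0$, we get
\begin{equation}\label{en}
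\int u^2\zeta^2dx\,\Big|_s^t=\int_s^t\!\!\int\Big[u^2(\partial_\tau+b\cdot\nabla)\zeta^2-2\zeta^2\nabla u\cdot a\cdot\nabla u-4u\zeta\,\nabla u\cdot a\cdot\nabla\zeta\Big].
\end{equation}
In particular, our solutions are suitable in the sense of \cite{SSSZ}. The Harnack inequality and Nash's H\"older estimate in $Q_r(z)$ are the statements
\begin{align}
\sup_{Q_{r/2}(t-r^2/2,x)}u&\le c_H\inf_{Q_{r/2}(z)}u &&\text{for all solutions $u\ge0$ in $Q_r(z)$},\label{harnack}\\
\mathop{\rm osc}_{Q_\rho(z)}u&\le c_H(\rho/r)^\alpha\mathop{\rm osc}_{Q_r(z)}u&&\text{for all solutions $u$ in $Q_r(z)$ and all $\rho\le r$},\label{holder}
\end{align}
where $\alpha>0$. If \eqref{harnack} holds in all subcylinders, then so does \eqref{holder} \cite{Mo}.

\begin{proposition}[\cite{SSSZ}, \cite{QX}]\label{known}
Let $a\in H_{\sigma,\xi}$, and let $B\in L^\infty\BMO$ be skew-symmetric. If $b=\nabla B$ in $Q_r(z)$, then \eqref{harnack} holds. If $b=\nabla B$ in $]0,T[\times\R^d$, then the heat kernel $p$ of \eqref{eq1} satisfies, for $0\le s<t<T$,
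\begin{align}
p(t,x;s,y)&\le c_3k_{c_4}(t-s,x-y),\tag{UGB}\\
p(t,x;s,y)&\ge c_1k_{c_2}(t-s,x-y).\tag{LGB}
\end{align}
The constants are positive and depend only on $d,\sigma,\xi$ and $\|B\|_{L^\infty\BMO}$.
\end{proposition}

A \emph{suitable weak solution} of \eqref{NS} in a cylinder is a distributional solution with $b\in L^\infty L^2\cap L^2W^{1,2}$ and $\pi\in L^{3/2}$ such that
$$\partial_t|b|^2-\Delta|b|^2+2|\nabla b|^2+\dv\big((|b|^2+2\pi)b\big)\le0 .$$
We use the scaling-invariant quantities
\begin{align*}
\cA(z,r)&:=\mathop{\rm ess\,sup}_{t-r^2<\tau<t}\frac1r\int_{B_r(x)}|b(\tau)|^2,&\cE(z,r)&:=\frac1r\int_{Q_r(z)}|\nabla b|^2,\\
\cC(z,r)&:=\frac1{r^2}\int_{Q_r(z)}|b|^3,&\cD(z,r)&:=\frac1{r^2}\int_{Q_r(z)}|\pi-(\pi(\tau))_{B_r(x)}|^{\frac32},
\end{align*}
and put $\cJ:=\cC+\cD$, $\cI:=\cA+\cE+\cJ$. The argument $z$ is dropped when it is fixed.

\begin{proposition}[\cite{CKN}, \cite{L}, {\cite[Ch.\,6]{Se2}}]
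For a suitable weak solution in $Q_r(z)$,
\begin{align}
\cA(r/2)+\cE(r/2)&\le c\,(1+\cJ(r)),\label{lei}\\
\cJ(\theta r)&\le c\,\theta\cD(r)+c\,\theta^{-2}\cC(r),\qquad0<\theta\le1.\label{pres}
\end{align}
There are absolute constants $\varepsilon_0,c_0>0$ such that
\begin{equation}\label{eps}
\cJ(r)\le\varepsilon_0\quad\Longrightarrow\quad|b|\le c_0/r\ \text{ a.e.\,in }Q_{r/2}(z).
\end{equation}
\end{proposition}

\section{Main results}

We begin with a solution which is smooth before a time $T<\infty$:
\begin{equation}\label{smooth}
b\in C([0,T[,W^{k,2}(\R^3))\ \text{ for all }k,\qquad\pi=(-\Delta)^{-1}\nabla_i\nabla_j(b_ib_j).
\end{equation}
It may blow up at time $T$. Since $b$ is bounded on every $[0,T']$ with $T'<T$, equation \eqref{eq1} has a unique heat kernel $p\ge0$, and $\int p(t,x;s,y)dy=1$.

\begin{theorem}\label{thmG}
Let $b$ solve \eqref{NS}, \eqref{smooth}, and let $a\in H_{\sigma,\xi}$. The following are equivalent.

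{\rm(\textit{i})} $b$ is of Type I:
$$\sup_{0\le t<T}\ \sup_{x\in\R^3,\,r>0}\ \frac1r\int_{B_r(x)}|b(t)|^2<\infty.$$

{\rm(\textit{ii})} {\rm(UGB)} holds for $0\le s<t<T$.

{\rm(\textit{iii})} {\rm(LGB)} holds for $0\le s<t<T$.

{\rm(\textit{iv})} There is $K<\infty$ such that every trajectory $\dot X=b(t,X)$ satisfies
$$|X(t)-X(s)|\le K\sqrt{t-s},\qquad0\le s<t<T.$$

{\rm(\textit{v})} $b\in L^\infty\BMO^{-1}$ on $]0,T[$.

{\rm(\textit{vi})} $b\in\mathbf M_\delta$ on $]0,T[$ for some $\delta<\infty$.
\end{theorem}

None of the constants is required to be small. The next theorem is local and concerns weak solutions. We say that a property holds \emph{near} $z_0$ if, for some $R>0$, it holds in all cylinders $Q_r(z)\subset Q_R(z_0)$ with constants independent of the cylinder.

\begin{theorem}\label{thmL}
Let $(b,\pi)$ be a suitable weak solution of \eqref{NS} in a cylinder $Q_{R_0}(z_0)$, and let $a\in H_{\sigma,\xi}$. If one of the following properties holds near $z_0$, then all of them do.

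{\rm(a)} The Type I bound $\cI(z,r)\le M$.

{\rm(b)} The Harnack inequality \eqref{harnack}.

{\rm(c)} The H\"older estimate \eqref{holder}.

{\rm(d)} $b=\nabla B$ with a skew-symmetric $B\in L^\infty\BMO$.

{\rm(e)} $\int_{t-r^2}^t\|b(\tau)\|_{L^\infty(B_r(x))}d\tau\le Gr$.

{\rm(f)} $|(b)_{Q_r(z)}|\le G/r$.
\end{theorem}

Property (a) is the definition of Type I used in \cite{AB}. Property (e) is a localized form of the condition on $g$ in the class $\mathbf M_\delta$.

Axisymmetric solutions have no Type I singularities; see \cite{CSTY,KNSS,LZ} and, in the form needed here, \cite{Se3}. This gives a regularity criterion of a different kind from the conditions on the swirl in \cite{P,LLZ}.

\begin{corollary}\label{cor}
An axisymmetric solution of \eqref{NS}, \eqref{smooth} extends smoothly beyond $T$ if and only if one of the conditions of Theorem \ref{thmG} holds. In particular, it cannot blow up while its trajectories are uniformly $\frac12$-H\"older continuous.
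\end{corollary}

Finally, we drop \eqref{NS}.

\begin{theorem}\label{thmD}
Let $a\in H_{\sigma,\xi}$. There are constants $c_1,\dots,c_4>0$, depending only on $d,\sigma,\xi$, with the following property. Every divergence-free $b\in[C_c^\infty(\R^d)]^d$ is the limit, in the sense of distributions on $]0,\infty[\times\R^d$, of bounded smooth divergence-free fields $b_n(t,x)$ whose heat kernels satisfy {\rm(UGB)} and {\rm(LGB)} for all $0\le s<t<\infty$ with these constants.
\end{theorem}

Since $b$ may be arbitrarily large, the constants in the Gaussian bounds do not control the norm of the drift in any Banach space continuously embedded in the distributions.

\section{A necessary condition on the vector field}

In this section $d$ is arbitrary, $\Omega$ is a cylinder or a strip $]t_1,t_2[\times\R^d$, and $b\in L^2(\Omega)$ is any divergence-free vector field.

\begin{definition}
Let $N\ge1$. We write $b\in\mathbf O_N(\Omega)$ if
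\begin{equation}\label{ON}
|v|\le N\Big(\frac1r+(|b-v|)_{Q_r(z)}\Big)\quad\text{for all }Q_r(z)\subset\Omega\text{ and all }v\in\R^d.
\end{equation}
\end{definition}

This condition is invariant under the scaling $b\mapsto\lambda b(\lambda^2t,\lambda x)$.

\begin{remark}\label{means}
Let $\phi$ be a bounded function supported in $\bar B_1$ with $\int\phi=1$, and put $\phi_r:=r^{-d}\phi(\cdot/r)$. Suppose that for all $Q_r(z)\subset\Omega$
$$\Big|\frac1{r^2}\int_{Q_r(z)}b(\tau,y)\phi_r(y-x)\,dyd\tau\Big|\le\frac Gr .$$
Writing $v=b-(b-v)$ and averaging with this weight, we see that $b\in\mathbf O_N(\Omega)$ with $N=N(G,\phi)$.
\end{remark}

The next property says that a fixed part of a blob of dye stays in place for a diffusive time.

\begin{definition}
Let $K\ge1$ and $0<\kappa\le1$. We call $b$ \emph{confining} in $\Omega$ if the following holds whenever $]s,t[\times B_{6\rho}(x)\subset\Omega$ and $t-s\le\rho^2/K^2$. For some symmetric matrix $0\le a\le\xi I$, equation \eqref{eq1} has a solution $u$ in this cylinder such that
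$$
|u|\le1,\qquad u(s)=0\ \text{ outside }B_\rho(x),\qquad\int_{B_\rho(x)}u(t)^2\ge\kappa|B_\rho| .
$$
\end{definition}

The matrix is allowed to vanish, so pure transport is included.

\begin{proposition}\label{nec}
If $b$ is confining in $\Omega$, then $b\in\mathbf O_N(\Omega)$ with $N=c\,(K^2+(1+\xi)\kappa^{-1})$.
\end{proposition}

\begin{proof}
Fix $v$ and a cylinder $Q\subset\Omega$ of radius $r$ with spatial centre $x$. Put $m:=(|b-v|)_Q$. If $r|v|\le18K^2$, there is nothing to prove. Otherwise set
$$\rho:=\frac r6,\qquad h:=\frac{3\rho}{|v|}\le\frac{\rho^2}{K^2}.$$
The time interval of $Q$ contains at least $r^2/2h$ disjoint intervals of length $h$. One of them, call it $]s,t[$, satisfies
$$\int_s^t\!\!\int_{B_r(x)}|b-v|\le2h|B_r|m .$$
Let $u$ be the solution in $]s,t[\times B_r(x)$ given by the definition. We use a cutoff which moves with velocity $v$:
$$\zeta(\tau,y):=\chi\Big(\frac{y-x+(t-\tau)v}\rho\Big),\qquad\chi(y):=\min\{1,(2-|y|)_+\}.$$
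For $s\le\tau\le t$ it is supported in $\bar B_{5\rho}(x)$. It equals $1$ on $B_\rho(x)$ at time $t$. It vanishes on $B_\rho(x)$ at time $s$, because $h|v|=3\rho$. Moreover $(\partial_\tau+b\cdot\nabla)\zeta=(b-v)\cdot\nabla\zeta$ and $|\nabla\zeta|\le1/\rho$.

The last two terms under the integral in \eqref{en} add up to at most $2u^2\nabla\zeta\cdot a\cdot\nabla\zeta$. Therefore
$$
\kappa|B_\rho|\le\int_s^t\!\!\int_{B_r(x)}\Big(\frac2\rho|b-v|+\frac{2\xi}{\rho^2}\Big)\le\frac{|B_r|}{|v|}\Big(12m+\frac{36\xi}r\Big).
$$
As $|B_r|=6^d|B_\rho|$, this is \eqref{ON}.
\end{proof}

\section{The Type I bound}

From here through Section \ref{proofs_sect}, $d=3$.

\begin{lemma}\label{sub}
Let $(b,\pi)$ be a suitable weak solution in $Q_4$, and let $b\in\mathbf O_N(Q_4)$. Then
$$\cC(0,1)\le cN^3Y^{\frac56},\qquad Y:=1+\cE(0,4)+\cJ(0,4).$$
\end{lemma}

\begin{proof}
1.~\emph{The pressure gradient.} Put $f:=\mathbf 1_{B_4}\,b\cdot\nabla b$. By H\"older's inequality, $\|f\|_{L^{6/5}(Q_4)}\le cY^{\frac13+\frac12}$. For a.e.\,$t$ let $\pi_1:=(-\Delta)^{-1}\dv f$. The Calder\'on-Zygmund and Sobolev inequalities give
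$$\|\nabla\pi_1\|_{6/5}+\|\pi_1\|_2\le c\|f(t)\|_{6/5}.$$
The function $\pi_2:=\pi-(\pi)_{B_4}-\pi_1$ is harmonic in $B_4$, so $\|\nabla\pi_2\|_{L^\infty(B_2)}\le c\|\pi_2\|_{L^1(B_4)}$. Integrating in time, we find $\|\nabla\pi\|_{L^{6/5}(Q_2)}\le c(Y^{\frac56}+Y^{\frac23})$. Thus the functions
$$F:=\mathbf 1_{Q_2}\big(|b\cdot\nabla b|+|\nabla\pi|\big),\qquad H:=\mathbf 1_{Q_2}|\nabla b|$$
satisfy
\begin{equation}\label{FH}
\|F\|_{6/5}\le cY^{\frac56},\qquad\|H\|_2\le cY^{\frac12}.
\end{equation}

2.~\emph{The oscillation of $b$.} Let $\cM F(z):=\sup_{\rho>0}(F)_{Q_\rho(z)}$ be the parabolic maximal function. The operator $\cM$ is bounded in $L^q(\R^4)$ for $q>1$. Fix $z=(t,x)\in Q_1$ and $\rho\le1$, so that $Q_\rho(z)\subset Q_2$. Take $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$, and put
$$\beta(\tau):=\int b(\tau,y)\phi_\rho(y-x)dy .$$
By \eqref{NS}, $\beta$ is absolutely continuous and
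$$\int_{t-\rho^2}^t|\beta'|d\tau\le c\rho\,(H)_{Q_\rho(z)}+c\rho^2(F)_{Q_\rho(z)}.$$
By Poincar\'e's inequality, $\int_{B_\rho(x)}|b(\tau)-\beta(\tau)|\le c\rho\int_{B_\rho(x)}|\nabla b(\tau)|$. Together these give
\begin{equation}\label{osc}
\big(|b-(b)_{Q_\rho(z)}|\big)_{Q_\rho(z)}\le c\big(\rho\,\cM H(z)+\rho^2\cM F(z)\big).
\end{equation}

3.~\emph{A pointwise inequality.} Let $z$ be a parabolic Lebesgue point of $b$. Summing \eqref{osc} over the radii $2^{-j}\rho$, we see that $|b(z)-(b)_{Q_\rho(z)}|$ is also bounded by the right-hand side of \eqref{osc}. Now \eqref{ON} with $v=(b)_{Q_\rho(z)}$ gives
$$|b(z)|\le cN\big(\rho^{-1}+\rho\,\cM H(z)+\rho^2\cM F(z)\big),\qquad0<\rho\le1.$$
Choosing $\rho^{-1}=1+(\cM H)^{\frac12}+(\cM F)^{\frac13}$, we arrive at
$$|b|\le cN\big(1+(\cM H)^{\frac12}+(\cM F)^{\frac13}\big)\quad\text{a.e.\,in }Q_1.$$
Cubing and integrating, we obtain $\cC(0,1)\le cN^3(1+\|H\|_2^{3/2}+\|F\|_{6/5})$. It remains to use \eqref{FH}.
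\end{proof}

\begin{proposition}\label{typeI}
Let $(b,\pi)$ be a suitable weak solution in $Q_R(z)$, and let $b\in\mathbf O_N(Q_R(z))$. Then
$$\sup_{0<r\le R/2}\cI(z,r)\le c\big(\cJ(z,R)+N^{18}\big),\qquad\limsup_{r\downarrow0}\cI(z,r)\le cN^{18}.$$
\end{proposition}

\begin{proof}
Let $r\le R$. By \eqref{lei} and \eqref{pres}, $\cE(r/2)+\cJ(r/2)\le c(1+\cJ(r))$. After rescaling, Lemma \ref{sub} gives $\cC(r/8)\le cN^3(1+\cJ(r))^{\frac56}$. For $\theta\le\frac18$, apply \eqref{pres} in $Q_{r/8}(z)$:
$$\cJ(\theta r)\le c\,\theta\cJ(r)+c\,\theta^{-2}N^3(1+\cJ(r))^{\frac56}.$$
Fix $\theta$ so that $c\theta\le\frac14$. By Young's inequality,
$$\cJ(\theta r)\le\tfrac12\cJ(r)+cN^{18}.$$
Hence $\cJ(\theta^kR)\le2^{-k}\cJ(R)+cN^{18}$ for all $k\geq 0$. Intermediate radii are handled by \eqref{pres}, and $\cA+\cE$ by \eqref{lei}.
\end{proof}

\section{Consequences of the Type I bound}

The first lemma is a known embedding, cf.\,\cite{A}.

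\begin{lemma}\label{stream}
Let $f\in[L^2(\R^3)]^3$ satisfy $\int_{B_r(x)}|f|^2\le Mr$ for all balls. Put $B_{ik}:=\nabla_i\Delta^{-1}f_k-\nabla_k\Delta^{-1}f_i$. Then $\|B\|_{\BMO}\le c\sqrt M$ and $\nabla B=f-\nabla\Delta^{-1}\dv f$.
\end{lemma}

\begin{proof}
The identity is immediate. The kernel of $\nabla\Delta^{-1}$ is $O(|x|^{-2})$, its gradient is $O(|x|^{-3})$, and $\int_{B_r(x)}|f|\le c\sqrt Mr^2$. Fix a ball of radius $r$. The part of $f$ in the doubled ball contributes at most $cr^{-2}\cdot\sqrt Mr^2$ to the mean of $|B|$. The rest contributes at most $cr\sum_{j\ge1}(2^jr)^{-3}\sqrt M(2^jr)^2$ to the oscillation of $B$.
\end{proof}

In the next two lemmas $(b,\pi)$ is a suitable weak solution in $Q_8$ such that
\begin{equation}\label{M}
\cI(z,r)\le M\quad\text{for all }Q_r(z)\subset Q_8 .
\end{equation}
We write $\Lambda_{h,R}:=]-h,0[\times B_R$.

\begin{lemma}\label{L1Linf}
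For $0<h\le2$ and $1\le R\le4$,
\begin{equation}\label{L4}
\int_{\Lambda_{h,R}}|b|^4\le c_M\Big(h+\int_{\Lambda_{h,R+1}}|\nabla b|^2\Big)\le c_M .
\end{equation}
For $0<h\le1$,
\begin{equation}\label{Linf}
\int_{-h}^0\|b(t)\|_{L^\infty(B_1)}dt\le c_M\Big(\sqrt h+\int_{\Lambda_{2h,3}}|\nabla b|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
1.~For a.e.\,$t\in]-2,0[$ we have $\int_{B_\rho(x)}|b(t)|^2\le M\rho$ for all $x\in B_4$ and $\rho\le1$. (This holds first for rational $x,\rho$, and then for all by continuity.) Let $m$ be the Hardy-Littlewood maximal function in $\R^3$ of $\mathbf 1_{B_{R+1}}|\nabla b(t)|$. Poincar\'e's inequality, summed over dyadic radii, gives
$$|b(t,x)|\le c\sqrt M\rho^{-1}+c\rho\,m(x)\quad\text{for a.e.\,$x\in B_R$ and all $\rho\le1$.}$$
Taking $\rho=(1+m)^{-\frac12}$, we get $|b|^4\le c_M(1+m^2)$, and \eqref{L4} follows. By rescaling,
\begin{equation}\label{L4s}
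\int_{Q_\rho(z)}|b|^4\le c_M\rho\qquad\text{for }z\in\,]-1,0]\times B_1,\ \ \rho\le\tfrac12 .
\end{equation}

2.~Let $z$ and $\rho$ be as in \eqref{L4s}. By \eqref{pres}, \eqref{eps} and \eqref{M}, there are $\theta,\varepsilon\in]0,1[$, depending only on $M$, such that
\begin{equation}\label{eps2}
\cC(z,\rho)\le\varepsilon\quad\Longrightarrow\quad|b|\le\frac{c_0}{\theta\rho}\ \text{ a.e.\,in }Q_{\theta\rho/2}(z).
\end{equation}
Suppose instead that $\int_{Q_\rho(z)}|b|^3>\varepsilon\rho^2$. The set where $\rho|b|<1/L$ contributes at most $cL^{-3}\rho^2$ to this integral. By \eqref{L4s}, the set where $\rho|b|>L$ contributes at most $c_ML^{-1}\rho^2$. So we can fix $L=L(M)\ge2$ such that, with $U_\rho:=\{L^{-1}\le\rho|b|\le L\}$,
\begin{equation}\label{bad}
\cC(z,\rho)>\varepsilon\quad\Longrightarrow\quad\int_{Q_\rho(z)\cap U_\rho}|b|^4\ge\frac{\varepsilon\rho}{2L}.
\end{equation}

3.~For $k\ge1$ put $\rho_k:=2^{-k}\sqrt h$ and
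$$\lambda_k:=\frac{c_0}{\theta\rho_k},\qquad S_k:=\{t\in]-h,0[\ :\ \|b(t)\|_{L^\infty(B_1)}>\lambda_k\}.$$
Split $]-h,0[$ into equal intervals of length between $\theta^2\rho_k^2/8$ and $\theta^2\rho_k^2/4$. Let $n_k$ be the number of those which meet $S_k$ in a set of positive measure. If $t$ is the upper endpoint of such an interval, then by \eqref{eps2} there is $x\in B_1$ with $\cC((t,x),\rho_k)>\varepsilon$.

The $n_k$ cylinders $Q_{\rho_k}(t,x)$ so obtained lie in $\Lambda_{2h,2}$, and each point belongs to at most $c\theta^{-2}$ of them. By \eqref{bad},
$$\lambda_k|S_k|\le c_M\,n_k\rho_k\le c_M\int_{\Lambda_{2h,2}\cap U_{\rho_k}}|b|^4 .$$
Each point belongs to at most $c\log L$ of the sets $U_{\rho_k}$. Consequently
$$\int_{-h}^0\|b(t)\|_{L^\infty(B_1)}dt\le h\lambda_1+\sum_{k\ge1}\lambda_k|S_k|\le c_M\Big(\sqrt h+\int_{\Lambda_{2h,2}}|b|^4\Big).$$
Now \eqref{Linf} follows from \eqref{L4}.
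\end{proof}

To control the trajectories, we need the right-hand side of \eqref{Linf} to be small, uniformly over all solutions satisfying \eqref{M}.

\begin{lemma}\label{layer}
Assume in addition that $(b,\pi)$ is smooth in $\bar Q_8$. Then
$$\int_{\Lambda_{h,3}}|\nabla b|^2\le c_M\big(\log\tfrac1h\big)^{-\frac14},\qquad0<h\le\tfrac12 .$$
\end{lemma}

\begin{proof}
Put $e(\tau):=\int_{B_4}(|\nabla b|^2+|b|^4)(-\tau,x)\,dx$. By \eqref{M} and \eqref{L4}, $\int_0^1e\le c_M$. Since $\int_h^{\sqrt h}d\tau/\tau=\frac12\log\frac1h$, there is $\tau\in[h,\sqrt h]$ with
$$\tau e(\tau)\le\eta:=c_M\big(\log\tfrac1h\big)^{-1}.$$
Set $\Lambda:=\Lambda_{\tau,4}$, $b^1:=b(-\tau)$, $w:=b-b^1$ and $\tilde\pi:=\pi-(\pi)_{B_8}$. Take $0\le\varphi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Multiply \eqref{NS} by $w\varphi$ and integrate over $\Lambda$. The time derivative contributes $\frac12\int|w(0)|^2\varphi\ge0$. Also $\dv w=0$, and
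$$\int(b\cdot\nabla b)\cdot b\,\varphi\,dx=-\frac12\int|b|^2b\cdot\nabla\varphi\,dx .$$
Hence
$$
\int_\Lambda|\nabla b|^2\varphi\le c\int_\Lambda\Big(|\nabla b||\nabla b^1|+|b||\nabla b||b^1|+(|\nabla b|+|\tilde\pi|)|w|+|b|^3\Big).
$$
In the norms over $\Lambda$ we have
$$\|\nabla b^1\|_2^2+\|b^1\|_4^4\le\eta,\qquad\|\nabla b\|_2+\|b\|_4+\|w\|_4+\|\tilde\pi\|_{3/2}\le c_M .$$
So the first two terms are at most $c_M\eta^{\frac14}$. By H\"older's inequality, the others are at most $c_M|\Lambda|^{\frac1{12}}\le c_Mh^{\frac1{24}}$. Since $\tau\ge h$, the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thmG} and \ref{thmL}}\label{proofs_sect}

\begin{proof}[Proof of Theorem \ref{thmG}]
1.~\emph{Each of {\rm(\textit{i})--(\textit{iv})} and {\rm(\textit{vi})} implies that $b\in\mathbf O_N(]0,T'[\times\R^3)$ for all $T'<T$, with $N$ independent of $T'$.}

Under (\textit{i}) we have $|(b)_{Q_r(z)}|\le{\rm const}/r$, and Remark \ref{means} applies. Under (\textit{vi}), take $\psi_0\in C_c^\infty(B_1)$ with $\|\psi_0\|_2=1$. Use $\psi=r^{-3/2}\psi_0((\cdot-x)/r)$ in the definition of $\mathbf M_\delta$, and average over a time interval of length $r^2$. This verifies the hypothesis of Remark \ref{means} with $\phi=\psi_0^2$.

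In the remaining cases we show that $b$ is confining and apply Proposition \ref{nec}. Under (\textit{ii}) or (\textit{iii}), let
$$u(\tau,y):=\int_{B_\rho(x)}p(\tau,y;s,y')dy'.$$
This is a solution with $0\le u\le1$ and $u(s)=\mathbf 1_{B_\rho(x)}$. Let $y\in B_{\rho/2}(x)$. Then (UGB) gives
$$u(t,y)\ge1-c_3\int_{|y'|>\rho/2}k_{c_4}(t-s,y')dy'\ge\tfrac12,$$
provided that $(t-s)/\rho^2$ is smaller than a constant depending on $c_3,c_4$. Likewise, (LGB) gives
$$u(t,y)\ge c_1\int_{|y'|<\rho/2}k_{c_2}(t-s,y')dy',$$
which is bounded below by a positive constant if $t-s\le\rho^2$.

Under (\textit{iv}), take $a=0$. Let $u$ be constant along the trajectories, with a smooth datum $\mathbf 1_{B_{3\rho/4}(x)}\le u(s)\le\mathbf 1_{B_\rho(x)}$. If $K\sqrt{t-s}\le\rho/4$, then $u(t)=1$ on $B_{\rho/2}(x)$.

\smallskip

2.~\emph{The conclusion of Step 1 implies {\rm(\textit{i})} and {\rm(\textit{iv})}.}
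The energy identity, interpolation and the Calder\'on-Zygmund inequality give
\begin{equation}\label{L3}
\int_0^T\!\!\int\big(|b|^3+|\pi|^{\frac32}\big)\le c\,T^{\frac14}\|b(0)\|_2^3 .
\end{equation}
Apply Proposition \ref{typeI} with $R=\sqrt T/2$. We obtain
\begin{equation}\label{glob}
\cI((t,x),r)\le c\big(N^{18}+T^{-\frac34}\|b(0)\|_2^3\big),\qquad\frac T2\le t<T,\quad r\le\frac{\sqrt T}4 .
\end{equation}
For $t\le T/2$ the functions $b,\nabla b,\pi$ are bounded, and for $r\ge\sqrt T/4$ we can use the energy identity and \eqref{L3}. This proves (\textit{i}). It also shows that $\cI(z,r)\le M$, with a single $M$, for all cylinders $Q_r(z)\subset]0,T[\times\R^3$ with $t<T$.

By \eqref{Linf} and Lemma \ref{layer}, rescaled, there is $h=h(M)>0$ such that
$$\int_{t-hr^2}^t\|b(\tau)\|_{L^\infty(B_r(x))}d\tau<r\qquad\text{for }\ \frac T2\le t<T,\ \ r\le\frac{\sqrt T}{16},\ \ x\in\R^3 .$$
So the trajectory with $X(t)=x$ stays in $B_r(x)$ during $[t-hr^2,t]$. Choosing $r=\sqrt{(t-s)/h}$, we get (\textit{iv}) for $t\ge T/2$ and $t-s\le hT/256$. On $[0,T/2]$ the field $b$ is bounded, and a longer time interval splits into a bounded number of such pieces. This proves (\textit{iv}).

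\smallskip

3.~By Lemma \ref{stream}, (\textit{i}) implies (\textit{v}). By Proposition \ref{known}, (\textit{v}) implies (\textit{ii}) and (\textit{iii}). Finally, (\textit{v}) implies (\textit{vi}) by \cite[Proposition 1.1]{KS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
We may assume that $z_0=0$.

1.~\emph{If $b\in\mathbf O_N(Q_R)$, then {\rm(a)} holds.} Let $Q_r(z)\subset Q_{R/4}$. Then $Q_{R/2}(z)\subset Q_R$ and $\cJ(z,R/2)\le c\cJ(0,R)$. Apply Proposition \ref{typeI}.

\smallskip

2.~(a)$\Rightarrow$(e)$\Rightarrow$(f)$\Rightarrow$(a). If (a) holds in $Q_R$ and $Q_r(z)\subset Q_{R/16}$, then $Q_{8r}(z)\subset Q_R$. So (e) is the rescaled estimate \eqref{Linf} with $h=1$. Clearly (e) implies (f). By Remark \ref{means} and Step 1, (f) implies (a).

\smallskip

3.~(a)$\Rightarrow$(d). Let (a) hold in $Q_R$. Take $\varphi\in C_c^\infty(B_{R/2})$ equal to $1$ on $B_{R/4}$. For a.e.\,$t\in]-R^2/2,0[$ the field $f=\varphi b(t)$ satisfies the hypothesis of Lemma \ref{stream}, uniformly in $t$. Thus in $B_{R/4}$ we have
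$$b=\nabla B+w,\qquad w:=\nabla\Delta^{-1}(b\cdot\nabla\varphi).$$
The field $w$ is smooth and divergence-free in $B_{R/4}$, and bounded in $B_{R/8}$ uniformly in $t$. There $w=\nabla B'$, where
$$B'_{ik}(x):=\int_0^1\tau\big(x_iw_k(\tau x)-x_kw_i(\tau x)\big)d\tau$$
is bounded and skew-symmetric. The matrix $B+\mathbf 1_{B_{R/8}}B'$ gives (d) in $Q_{R/8}$.

\smallskip

4.~(d)$\Rightarrow$(b)$\Rightarrow$(c), by Proposition \ref{known} and \cite{Mo}.

\smallskip

5.~(c)$\Rightarrow$(a). Let (c) hold in $Q_R$, where we may assume $R\le R_0$. By Proposition \ref{nec} and Step 1, it suffices to show that $b$ is confining in $Q_{R/2}$. Let $]s,t[\times B_{6\rho}(x)\subset Q_{R/2}$ and $t-s\le\rho^2/K^2$, with $K\ge4$ to be chosen.

Mollify $b$ in space, and solve \eqref{eq1} in this cylinder with zero boundary values and the datum $\mathbf 1_{B_\rho(x)}$. The solutions lie between $0$ and $1$, and their gradients are bounded in $L^2$. The mollified fields converge to $b$ in $L^2$. Hence a weak limit $u$ is a solution of \eqref{eq1} with $0\le u\le1$ and $u(s)=\mathbf 1_{B_\rho(x)}$.

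Extend $u$ by $1$ to times $\tau<s$. For every $y\in B_{\rho/2}(x)$, the extension is a solution in $Q_{\rho/2}(t,y)\subset Q_R$. The smaller cylinder $Q_{2\sqrt{t-s}}(t,y)$ contains times before $s$, where $u=1$. By \eqref{holder},
$$u\ge1-c_H(4/K)^\alpha\quad\text{in this smaller cylinder.}$$
For large $K$ we get $u(t)\ge\frac12$ a.e.\,on $B_{\rho/2}(x)$. So $b$ is confining, with $\kappa=\frac1{32}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $b$ extends beyond $T$, then it is bounded and (\textit{i}) holds. Conversely, assume (\textit{i}). Letting $t\uparrow T$ in \eqref{glob}, we see that $\cC((T,x),r)$ is bounded as $r\downarrow0$. By \cite{Se3}, an axisymmetric suitable weak solution is bounded near a point of the axis at which $\limsup_{r\downarrow0}\cC<\infty$. Points off the axis are regular by \cite{CKN}, since the singular set cannot contain a circle. For large $|x|$, boundedness follows from \eqref{L3} and \eqref{eps}. Thus $b$ is bounded up to time $T$, and therefore extends.
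\end{proof}

\section{Proof of Theorem \ref{thmD}}

We use the fact that fast oscillations generate Lie brackets \cite{KJ}, together with a loop which is small in $C^{1/2}$ and yet sweeps out a fixed area.

\smallskip

1.~Put $w(x):=\int_{-\infty}^{x_1}b(\eta,x_2,\dots,x_d)d\eta$. This field is divergence-free and bounded together with all its derivatives, and $\nabla_1w=b$. Let $\Phi_\tau$ be its flow. For $m\in\mathbb N$ define the $2\pi$-periodic curve
$$\Gamma(t):=\sqrt{\tfrac2m}\ \sum_{j=1}^m2^{-j}\big(-\cos4^jt,\ \sin4^jt\big).$$
The mean of $\Gamma_1\dot\Gamma_2$ over a period is $-1$. On the other hand,
$$|\Gamma(t)-\Gamma(s)|\le\sqrt{\tfrac2m}\sum_j2^{-j}\min\{2,4^j|t-s|\}\le6\sqrt{\tfrac2m}\,|t-s|^{\frac12}.$$
Fix $m$ so that $6\sqrt{2/m}\,(1+\|w\|_\infty)\le1$. Put $\gamma(t):=n^{-1}\Gamma(n^2t)$, which has the same $C^{1/2}$ seminorm as $\Gamma$. Define
$$\Psi_t(x):=\Phi_{\gamma_2(t)}(x)+\gamma_1(t)e_1,\qquad b_n(t,x):=\dot\gamma_1(t)e_1+\dot\gamma_2(t)\,w(x-\gamma_1(t)e_1).$$
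The maps $\Psi_t$ preserve volume, $\partial_t\Psi_t=b_n(t,\Psi_t)$, and
$$|\Psi_t(x)-\Psi_s(x)|\le|t-s|^{\frac12}.$$
For large $n$, both $\Psi_t$ and $\Psi_t^{-1}$ have Lipschitz constant at most $2$.

\smallskip

2.~The substitution $\tilde u(t,x)=u(t,\Psi_t(x))$ turns \eqref{eq1} with the drift $b_n$ into
$$\partial_t\tilde u=\nabla\cdot\tilde a\cdot\nabla\tilde u,\qquad\tilde a=(D\Psi_t)^{-1}(a\circ\Psi_t)(D\Psi_t)^{-\top}\in H_{\sigma/4,4\xi}.$$
The heat kernels are related by $p(t,x;s,y)=\tilde p(t,x';s,y')$, where $x=\Psi_t(x')$ and $y=\Psi_s(y')$. We have
$$|x-y|\le2|x'-y'|+\sqrt{t-s},\qquad|x'-y'|\le2|x-y|+2\sqrt{t-s}.$$
So Aronson's bounds \cite{Ar} for $\tilde p$ give (UGB) and (LGB) for $p$, with constants depending only on $d,\sigma,\xi$.

\smallskip

3.~Since $\gamma=O(n^{-1})$ and $\dot\gamma=O(n)$, Taylor's formula gives, uniformly in $(t,x)$,
$$b_n=\dot\gamma_1e_1+\dot\gamma_2w-(\Gamma_1\dot\Gamma_2)(n^2t)\,b+O(n^{-1}).$$
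The first two terms tend to zero as distributions, because $\gamma\to0$ uniformly. The third tends to $b$. \qed

\section{Further discussion and examples}

\begin{remark}
The results are quantitative, so they say something about regular solutions as well. For instance, under condition (\textit{iv}) of Theorem \ref{thmG} one can take $N=c(1+K^2)$. Then \eqref{glob} bounds the scaled energy in terms of $K$, $T$ and $\|b(0)\|_2$ alone. By Proposition \ref{typeI}, as $r\downarrow0$ the bound depends only on $K$. We have not tried to optimize the exponent $18$.
\end{remark}

\begin{remark}
Condition (f) of Theorem \ref{thmL} involves only space-time averages. By Remark \ref{means} they may be taken with a smooth weight. In this form it is weaker than the hypothesis $b\in L^\infty\dot B^{-1}_{\infty,\infty}$ of \cite{SZ}, as it allows cancellations in time.
\end{remark}

\begin{example}
The implication (\textit{i})$\Rightarrow$(\textit{iv}) also depends on \eqref{NS}. Let $V\in[C_c^\infty(\R^3)]^3$ be divergence-free with $V(0)=e_1$, and put
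$$b(t,x)=\ell^{-1}V\big(\ell^{-1}x-\ell^{-2}te_1\big).$$
This field satisfies (\textit{i}) uniformly in $\ell>0$, and hence so do its Gaussian bounds. Yet $X(t)=\ell^{-1}te_1$ is a trajectory. Lemmas \ref{L1Linf} and \ref{layer} show that a Type I solution of \eqref{NS} cannot carry a particle in this way.
\end{example}

\begin{remark}
The swirl of an axisymmetric solution satisfies an equation similar to \eqref{eq1}, and H\"older estimates for it are the usual route to regularity. Theorem \ref{thmL} shows a limit of this route. At a singular point which is not of Type I, the scaling-invariant estimate \eqref{holder} fails for every $a\in H_{\sigma,\xi}$. An argument which reaches such points must therefore use more than a scaling-invariant H\"older estimate valid for all passive scalars.
\end{remark}

\begin{thebibliography}{99}

\bibitem[A]{A} D.\,R.\,Adams, A note on Riesz potentials, {\em Duke Math.\,J.} \textbf{42} (1975), 765-778.

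\bibitem[AB]{AB} D.\,Albritton and T.\,Barker, On local Type I singularities of the Navier-Stokes equations and Liouville theorems, {\em J.\,Math.\,Fluid Mech.} \textbf{21} (2019), no.\,43.

\bibitem[Ar]{Ar} D.\,G.\,Aronson, Non-negative solutions of linear parabolic equations, {\em Ann.\,Sc.\,Norm.\,Sup.\,Pisa (3)} \textbf{22} (1968), 607-694.

\bibitem[CKN]{CKN} L.\,Caffarelli, R.\,Kohn and L.\,Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, {\em Comm.\,Pure Appl.\,Math.} \textbf{35} (1982), 771-831.

\bibitem[CSTY]{CSTY} C.-C.\,Chen, R.\,M.\,Strain, T.-P.\,Tsai and H.-T.\,Yau, Lower bounds on the blow-up rate of the axisymmetric Navier-Stokes equations II, {\em Comm.\,Partial Differential Equations} \textbf{34} (2009), 203-232.

\bibitem[FZ]{FZ} J.\,Feng and G.\,Zhao, Diffusions with critical divergence-free drifts: Varadhan asymptotics and path-law singularity, arXiv:2610.06341.

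\bibitem[FGT]{FGT} C.\,Foias, C.\,Guillop\'e and R.\,Temam, New a priori estimates for Navier-Stokes equations in dimension 3, {\em Comm.\,Partial Differential Equations} \textbf{6} (1981), 329-359.

\bibitem[FV]{FV} S.\,Friedlander and V.\,Vicol, Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics, {\em Ann.\,Inst.\,H.\,Poincar\'e Anal.\,Non Lin\'eaire} \textbf{28} (2011), 283-301.

\bibitem[H]{H} L.\,I.\,Hedberg, On certain convolution inequalities, {\em Proc.\,Amer.\,Math.\,Soc.} \textbf{36} (1972), 505-510.

\bibitem[KS]{KS} D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov, Regularity for parabolic equations with singular non-zero divergence vector fields, arXiv preprint (2022).

\bibitem[KNSS]{KNSS} G.\,Koch, N.\,Nadirashvili, G.\,Seregin and V.\,\v Sver\'ak, Liouville theorems for the Navier-Stokes equations and applications, {\em Acta Math.} \textbf{203} (2009), 83-105.

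\bibitem[KJ]{KJ} J.\,Kurzweil and J.\,Jarn\'ik, Limit processes in ordinary differential equations, {\em Z.\,Angew.\,Math.\,Phys.} \textbf{38} (1987), 241-256.

\bibitem[LZ]{LZ} Z.\,Lei and Q.\,S.\,Zhang, A Liouville theorem for the axially-symmetric Navier-Stokes equations, {\em J.\,Funct.\,Anal.} \textbf{261} (2011), 2323-2345.

\bibitem[LLZ]{LLZ} X.\,Li, Y.\,Liu and P.\,Zhang, A quarter-logarithmic circulation criterion for the axisymmetric Navier-Stokes equations, arXiv:2612.39204.

\bibitem[L]{L} F.\,Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem, {\em Comm.\,Pure Appl.\,Math.} \textbf{51} (1998), 241-257.

\bibitem[Mo]{Mo} J.\,Moser, A Harnack inequality for parabolic differential equations, {\em Comm.\,Pure Appl.\,Math.} \textbf{17} (1964), 101-134.

\bibitem[N]{N} J.\,Nash, Continuity of solutions of parabolic and elliptic equations, {\em Amer.\,J.\,Math.} \textbf{80} (1958), 931-954.

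\bibitem[O]{O} H.\,Osada, Diffusion processes with generators of generalized divergence form, {\em J.\,Math.\,Kyoto Univ.} \textbf{27} (1987), 597-619.

\bibitem[P]{P} S.\,Palasek, A logarithmic regularity criterion for the axisymmetric Navier-Stokes equations, arXiv:2610.29012.

\bibitem[QX]{QX} Z.\,Qian and G.\,Xi, Parabolic equations with singular divergence-free drift vector fields, {\em J.\,London Math.\,Soc.} \textbf{100} (2019), 17-40.

\bibitem[S]{S} Yu.\,A.\,Sem\"enov, Regularity theorems for parabolic equations, {\em J.\,Funct.\,Anal.} \textbf{231} (2006), 375-417.

\bibitem[Se1]{Se1} G.\,Seregin, Estimates of suitable weak solutions to the Navier-Stokes equations in critical Morrey spaces, {\em J.\,Math.\,Sci.} \textbf{143} (2007), 2961-2968.

\bibitem[Se2]{Se2} G.\,Seregin, Lecture Notes on Regularity Theory for the Navier-Stokes Equations, World Scientific, 2015.

\bibitem[Se3]{Se3} G.\,Seregin, Local regularity of axisymmetric solutions to the Navier-Stokes equations, {\em Anal.\,Math.\,Phys.} \textbf{10} (2020), no.\,46.

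\bibitem[SSSZ]{SSSZ} G.\,Seregin, L.\,Silvestre, V.\,\v Sver\'ak and A.\,Zlato\v s, On divergence-free drifts, {\em J.\,Differential Equations} \textbf{252} (2012), 505-540.

\bibitem[SZ]{SZ} G.\,Seregin and D.\,Zhou, Regularity of solutions to the Navier-Stokes equations in $\dot B^{-1}_{\infty,\infty}$, {\em J.\,Math.\,Sci.} \textbf{244} (2020), 1003-1009.

\bibitem[V]{V} A.\,Vasseur, Higher derivatives estimate for the 3D Navier-Stokes equation, {\em Ann.\,Inst.\,H.\,Poincar\'e Anal.\,Non Lin\'eaire} \textbf{27} (2010), 1189-1204.

\end{thebibliography}
\end{document}
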